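\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\title[Projective Normality]{On the Projective Normality of Smooth Varieties of Degree Nine and Ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the smooth, linearly normal complex varieties of degree $9$ or $10$ and of any dimension $n\ge2$ that are not projectively normal. Scrolls are included. In degree $9$ this completes, and corrects in one entry, a theorem of Besana and Di Rocco, and it answers their question on adjoint embeddings.
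\end{abstract}
\maketitle

\section{Introduction}

A smooth variety $X\subset\PP^N$ is \emph{$k$-normal} if $H^1(\cI_X(k))=0$, and \emph{projectively normal} if this holds for all $k\ge1$. Alzati, Bertolini and Besana \cite{ABB} studied this property in degree $d\le8$. Besana and Di Rocco \cite{BD} listed the linearly normal surfaces of degree $9$, other than scrolls, for which it fails. They left open the scrolls over trigonal curves of genus $3,4,5$. They also asked whether one surface in their list can be embedded by an adjoint system. Alzati and Besana \cite{AB} treated one remaining family of surfaces of degree $9$, and the varieties of dimension $n\ge3$, degree at most $10$ and $\Delta$-genus $5$. For Enriques surfaces see \cite{GLM}, and for surfaces of degree at most $10$ on a smooth quadric fourfold see \cite{AS,Gr}.

Here the restrictions on scrolls and on the dimension are removed, and the classification is carried to degree ten. The notation is explained in \S\ref{notation}.

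\begin{theo}\label{main}
Let $X\subset\PP^N$ be a smooth, nondegenerate, linearly normal variety of dimension $n\ge2$, degree $d\in\{9,10\}$ and sectional genus $g$. Then $X$ is not projectively normal if and only if it appears in the table below. Rows 1--14 consist of surfaces, and every row occurs.
\begin{center}\small\upshape
\begin{tabular}{|r|c|c|c|p{9cm}|}\hline
&$d$&$N$&$g$&$(X,L)$\\ \hline\hline
1&9&4&$6,7,8$&any surface if $g\le7$; of general type if $g=8$\\ \hline
2&9&5&4&conic bundle over an elliptic curve, such that the sum of its three singular fibres lies in $|K+L|$\\ \hline
3&9&5&5&rational conic bundle\\ \hline\hline
4&10&4&$\le11$&any surface if $g\le10$; on a cubic if $g=11$\\ \hline
5&10&5&3&scroll\\ \hline
6&10&5&5&conic bundle over an elliptic curve\\ \hline
7&10&$11-g$&$5,6$&rational conic bundle\\ \hline
8&10&5&6&$Bl_{14}\FF_e$, $e=0,2$, \ $3C_0+(4+\frac{3e}2)f-\sum_1^{14}E_i$\\ \hline
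9&10&5&6&$Bl_{12}\PP^2$, \ $9\ell-3\sum_1^7E_i-2E_8-\sum_9^{12}E_i$\\ \hline
10&10&5&6&$Bl_{10}\FF_0$, \ $5C_0+5f-2\sum_1^{10}E_i$\\ \hline
11&10&5&6&$Bl_{12}\FF_e$, \ $4C_0+(2e+5)f-2\sum_1^6E_i-\sum_7^{12}E_i$, lying on a quadric\\ \hline
12&10&5&6&$Bl_{12}\PP^2$, \ $7\ell-2\sum_1^9E_i-\sum_{10}^{12}E_i$, lying on a quadric\\ \hline
13&10&5&6&Enriques surface lying on a quadric\\ \hline
14&10&5&7&nonminimal K3 surface lying on two quadrics\\ \hline
15&10&7&5&divisor of bidegree $(4,2)$ in $\PP^1\times\PP^3$\\ \hline
\end{tabular}
\end{center}
In particular, in degree $9$ all scrolls over curves and all varieties of dimension $n\ge3$ are projectively normal.
\end{theo}

Rows 1 and 3 are in \cite{BD}, row 4 is read off from \cite{PR}, row 13 consists of the classical Reye models, and the threefold of row 15 appears in \cite{AB}. Row 2 corrects the first entry of \cite[Theorem 1.1]{BD}, which carries no condition on the singular fibres; see Remark \ref{correction}. Rows 11--14 are described by a condition on quadrics, and the irreducible components of these families are not studied here. In Section \ref{adjproblem} we deduce that no adjoint embedding of degree $9$ fails to be projectively normal.

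\section{Background material}

\subsection{NOTATION}\label{notation}
We work over $\mathbb C$. Put $L=\cO_X(1)$ and $V=H^0(L)$. Let $S$ and $C$ be general linear sections of $X$ of dimension $2$ and $1$. The symbols $K$, $q$, $p_g$ and $\chi=\chi(\cO_S)$ refer to $S$. Thus $KL=2g-2-d$ and
\[\chi(kL)=\tbinom{k+1}2d-k(g-1)+\chi\quad\text{on }S.\]
On a $\PP^1$-bundle, such as the Hirzebruch surface $\FF_e$, we write $f$ for a fibre and $C_0$ for a section of minimal self-intersection $-e$. A line in $\PP^2$ is $\ell$. The same letters denote pull-backs to a blow-up $Bl_r$ at $r$ points, possibly infinitely near, and the $E_i$ are the total transforms of the exceptional curves.

The bundle $\PP(E)$ parametrizes rank one quotients and has tautological class $\xi$. If the base is a curve, $F$ is a fibre and $\mu^-(E)$ is the least slope of a quotient of $E$. Atiyah's classification of bundles on elliptic curves is used freely.

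\subsection{PROJECTIVE NORMALITY}
The following facts are standard consequences of the hyperplane sequence and of Castelnuovo--Mumford regularity.

\begin{lemma}\label{hyp}
Let $X$ be linearly normal.

a) If a smooth hyperplane section is projectively normal, so is $X$. If $q=0$, then $S$ and $C$ are linearly normal.

b) If $X=S$ and $p_g=h^1(L)=0$, then $S$ is projectively normal if and only if it is $2$-normal, and $H^1(\cI_S(2))\cong H^1(\cI_C(2))$.
\end{lemma}

\begin{theo}\label{curves}
Let $B$ be a smooth curve of genus $g$.

a) \cite{GL} A very ample line bundle $A$ with $\deg A\ge2g+1-2h^1(A)-\operatorname{Cliff}(B)$ is normally generated. So is every line bundle of degree $>2g$.

b) \cite{Bu} If $\mu^-(E)\ge2g$ and $\mu^-(E')>2g$, then $H^0(E)\otimes H^0(E')\to H^0(E\otimes E')$ is onto. In particular $(\PP(E'),\xi)$ is projectively normal.

c) \cite[4.e.1]{G} If $A,A'$ are line bundles, $A$ is spanned and $h^1(A'-A)\le h^0(A)-2$, then $H^0(A)\otimes H^0(A')\to H^0(A+A')$ is onto.
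\end{theo}

\begin{lemma}\label{quartic}
An effective divisor of degree $4$ on a smooth embedded surface cannot have arithmetic genus $2$.
\end{lemma}
\begin{proof}
A general projection embeds it in $\PP^3$. There it is planar of genus $3$, or it has genus at most $1$ by \cite{Ha}.
\end{proof}

\subsection{ADJUNCTION}
For the next two statements see \cite{SV} and \cite{BS}.

\begin{theo}\label{adj2}
Let $L$ be very ample on $S$, with $g\ge2$ and $(S,L)$ not a scroll. Then $K+L$ is spanned. If $(K+L)^2=0$, then $S$ is a conic bundle. Otherwise $K+L$ is the pull-back of an ample bundle $H_1$ on the reduction $S_1$, obtained by contracting the $(-1)$-lines. The bundle $H_1$ is very ample, with exceptions only for $(d,g)=(7,3),(8,3),(9,4)$. The exception of degree $7$ is $(Bl_8\PP^2,\,6\ell-2\sum_1^7E_i-E_8)$.
\end{theo}

\begin{theo}\label{adj3}
Let $n\ge3$ and $g\ge1$. If $S$ is a scroll, then $X$ is a scroll over the same curve. If $K+L$ defines a conic bundle on $S$, then $X$ is a quadric fibration over the same curve.

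If $n=3$ and $K+L$ is nef and big, then one of the following holds.

i) $X$ is a $\PP^1$-bundle over $S_1$, $(K_X+2L)^3=0$, and $S\ne S_1$.

ii) $X$ is the blow-up at finitely many points of a smooth polarized threefold $(X_1,L_1)$, with $S_1\in|L_1|$, and $K_X+2L$ is the pull-back of $K_{X_1}+2L_1$. Moreover $K_{X_1}+L_1$ is nef, unless $(X_1,L_1)$ is $(\PP^3,\cO(3))$, a quadric with $\cO(2)$, or a $\PP^2$-bundle over a curve with $L_1=\cO(2)$ on the fibres.
\end{theo}

For a threefold $X\subset\PP^6$, the double point formula $c_3(N_X)=d^2$ gives the Euler number:
\begin{equation}\label{dp3}
e(X)=19d-d^2+14KL+8K^2-84\chi+48\chi(\cO_X)+(K_X+2L)^3.
\end{equation}
For a scroll over a curve this reads $(d-3)(d-4)=12g$.

\subsection{SURFACES EMBEDDED IN QUADRICS}
The self-intersection formula on a resolution of a quadric cone was used in \cite{BD}, following Alzati, Bertolini and Besana. The version below needs no assumption on how $S$ meets the vertex.

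\begin{lemma}\label{quad}
Let $S\subset\PP^5$ be a smooth nondegenerate surface on a quadric $Q$, and put $w=3d+2KL+K^2-6\chi$.

a) If $\operatorname{rk}Q\ge5$, then $2w+d=a^2+b^2$ for some integers with $a+b=d$.

b) If $\operatorname{rk}Q\le4$, then $L\sim A+A'+\Phi$, where $\Phi\ge0$ and $A,A'$ move in pencils without fixed components. Setting $m=LA$, we have $w=m(d-1-m)+A^2$, and likewise for $A'$.
\end{lemma}
\begin{proof}
For a local complete intersection surface $S'$ with canonical class $K'$ in a smooth fourfold $Y$,
\[[S']^2=c_2(Y)S'+c_1(Y)K'+2K'^2-12\chi(\cO_{S'}).\]
In rank $6$ take $Y=Q$, which has $c_1=4L$ and $c_2=7L^2$. This gives a), with $(a,b)$ the bidegree of $S$.

In rank $5$ let $Y$ be the blow-up of the vertex, with exceptional divisor $T$, and let $S'$ be the strict transform of $S$. With $Z=L-T$ we have $c_1=2L+2Z$ and $c_2=Z^2+6LZ$. Put $\epsilon=1$ if $S$ contains the vertex and $\epsilon=0$ otherwise. Then $S'\equiv(dL^2+\epsilon T^2)/2$, and the formula reads $(d^2-\epsilon)/2=2w+d-\epsilon$. As $Z^2$ is divisible by $2$, the number $S'Z^2=d-\epsilon$ is even. Take $a,b=(d\pm\epsilon)/2$.

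In rank $\le4$ write $Q=x_0x_3-x_1x_2$, with $x_1=x_2$ in rank $3$. The ratios $x_0/x_1$ and $x_0/x_2$ define the two pencils, and $\Phi$ is the common divisor of $x_0,\dots,x_3$. The $3$-spaces of $Q$ that cut the first pencil form a $\PP^3$-bundle $Y\subset\PP^1\times\PP^5$, with $\xi^4=2$, $c_1=4\xi$ and $c_2=6\xi^2+2\xi F$. It contains the graph $S'$ of the pencil, a Cartier divisor of class $A+F$ in $\PP^1\times S$. Hence $\xi K'=KL$, $K'^2=K^2-A^2$ and $\chi(\cO_{S'})=\chi$. In $Y$ we have $S'\equiv m\xi^2+(d-2m)\xi F$, so $[S']^2=2m(d-m)$. This gives b).
\end{proof}

From now on $d\in\{9,10\}$ and $X$ is as in Theorem \ref{main}. Hypersurfaces are projectively normal and will be ignored. In Sections 3--5, $X=S$ is a surface.

\section{Surfaces in $\PP^4$}

\begin{prop}
A surface $S\subset\PP^4$ fails to be projectively normal exactly in rows 1 and 4.
\end{prop}
\begin{proof}
For $d=9$ this is \cite[Proposition 3.2]{BD}, which rests on the classification of Aure and Ranestad. For $d=10$, Ranestad's classification \cite[Proposition 0.16]{PR} leaves the following cases.

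If $g\le9$ then $\chi\ge0$, and if $g=10$ then $\chi\ge3$. In both cases $h^2(3L)=0$, so $h^0(3L)\ge63-3g+\chi>35$ and $S$ is not $3$-normal.

If $g=11$ and $S$ lies on a cubic, it is linked to an elliptic quintic scroll $T$. Then $H^1_*(\cI_S)$ is dual to $H^1_*(\cO_T)\ne0$.

Otherwise $S$ is a complete intersection, or is linked to a Bordiga surface or to a quadric surface. It is then arithmetically Cohen--Macaulay.
\end{proof}

\section{Surfaces embedded in $\PP^N$, $N\ge5$}

\begin{lemma}\label{link}
Assume that $N=5$ and that $C$ is linearly normal. Put $t=h^0(\cI_S(2))$. Then $t=h^0(\cI_C(2))\le3$, and $\bigoplus H^0(kL_C)$ is generated in degree $\le2$.

a) If $t=3$ and $C$ is not hyperelliptic, then $S$ is projectively normal.

b) If $t=2$, the quadrics through $S$ cut out an integral threefold $W$. A cubic containing $S$ but not $W$ links $S$ to a locally Cohen--Macaulay surface $T$ of degree $12-d$, and $H^i(\cI_S(k))\cong H^{3-i}(\cI_T(1-k))^*$ for $i=1,2$.
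\end{lemma}
\begin{proof}
A general hyperplane section $\Gamma\subset\PP^3$ of $C$ consists of $9$ or $10$ points in linearly general position. It imposes independent conditions on cubics, which gives the statement on generators. It imposes at least $7$ conditions on quadrics. By linear normality, the quadrics through $\Gamma$ lift uniquely to $C$ and to $S$.

If $t=3$, these quadrics cut a twisted cubic in $\PP^3$, by Castelnuovo's lemma. So $S$ lies on a rational normal cubic threefold $W$, the image of $\varphi:\PP(E)\to\PP^5$ with $E$ spanned on $\PP^1$. Let $a\xi+bF$ be the class of the strict transform of $S$. Then $F$ has degree $a$ on $C$, so $a\ge3$ and $b=d-3a\le1$. We have $\cI_{S/W}(k)=\varphi_*\cO((k-a)\xi-bF)$, and its $H^1$ injects into $H^1(\PP^1,(S^{k-a}E)(-b))=0$. Since $W$ is projectively normal, a) follows.

If $t=2$ and $W$ were not integral, $S$ would lie on a nondegenerate cubic threefold, hence on three quadrics. The rest is liaison \cite{PS} in a complete intersection with dualizing sheaf $\cO(1)$.
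\end{proof}

\subsection{SURFACES WITH $KL>0$}

\begin{prop}\label{positive}
If $KL>0$, then $N=5$, and $S$ fails to be projectively normal exactly in row 14.
\end{prop}
\begin{proof}
Here $g\ge d-3$, so $L_C$ is special and $C$ is not hyperelliptic. Clifford's theorem gives $h^0(L_C)=5$, so Lemma \ref{link} applies, and we may assume $t\le2$. By Castelnuovo's bound $2L_C$ is nonspecial. The quadrics cut a subspace of dimension $15-t$ in $H^0(2L_C)$, which has dimension $2d+1-g$. Thus $C$ and $S$ are projectively normal unless $(d,g,t)=(10,7,2)$, which we now assume.

Suppose that $S$ is linked to $T$ as in Lemma \ref{link}. Then $\deg T=2$. Either $T$ is an integral quadric, or $\cO_T$ surjects onto the structure sheaf of a plane. In the latter case the kernel is Cohen--Macaulay of multiplicity one, so it is a line bundle on a plane. In both cases $H^1_*(\cO_T)=0$, and $S$ is projectively normal.

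Otherwise $h^0(\cI_S(3))=12$, and
\[44\le h^0(3L)\le h^0(2L)+24\le6+14+24=44.\]
Hence $H^0(kL)\to H^0(kL_C)$ is onto for $k\le2$, and therefore for all $k$. Serre vanishing then gives $H^1(kL)=0$ for all $k\ge0$. So $q=0$, and $\chi(L)=6$ gives $p_g=1$. A nonzero canonical divisor on the minimal model would pull back to a curve of degree $\le KL=2$ and positive arithmetic genus, which is impossible. Thus $S$ is a nonminimal K3 surface.

Conversely, in row 14 we have $h^0(2L)\ge20>21-t$.
\end{proof}

\subsection{REGULAR SURFACES WITH $KL\le0$}
If $L_C$ is special, then $C$ is a canonical curve and $S$ is projectively normal. Assume that $L_C$ is nonspecial. Then $p_g=h^1(L)=0$ and $N=d+1-g$. If $g\le4$, then $C$ and $S$ are projectively normal. This leaves $(d,g)=(9,5),(10,5),(10,6)$.

In these cases $C$ is hyperelliptic if and only if $S$ is a conic bundle, by Theorem \ref{adj2}. Such a surface lies on the $\binom{N-2}2$ quadrics containing the rational normal scroll swept by the planes of its conics. Comparison with $h^0(2L)=20,23,21$ respectively shows that it is not $2$-normal. These are rows 3 and 7.

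For the rest of this subsection $C$ is not hyperelliptic. For $(d,g)=(10,5)$, Theorem \ref{curves}a) shows that $S$ is projectively normal. The next result is in \cite{BD,AB}; we give a different proof.

\begin{prop}
If $(d,g)=(9,5)$, then $S$ is projectively normal.
\end{prop}
\begin{proof}
Since $h^0(2L)=20$, by Lemmas \ref{hyp} and \ref{link} it suffices to exclude $t=2$. As $h^0(3L)=43$, at least $13$ cubics contain $S$, so $S$ is linked to a surface $T\subset W$ of degree $3$. From $h^1(L)=0$ we get $h^0(\cO_T)=1$. Being Cohen--Macaulay, $T$ is connected in codimension one. By the liaison formula a general hyperplane section $T_H$ has arithmetic genus $-1$. So $T$ is not reduced, and it is supported on a plane $\Pi$ or on two planes meeting in a line.

The nilradical $J\subset\cO_T$ is Cohen--Macaulay, with $h^0(J)=0$ and $\chi(J_H)=1$. In the case of two planes, $J$ is a line bundle of degree $0$ on one of them, contradicting $h^0(J)=0$.

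If the support is $\Pi$ and $J^2\ne0$, the saturation of $J^2$ in $J$ is a line bundle $\cO_\Pi(j_2)$. The quotient of $J$ by it has rank one and is a quotient of the conormal bundle $\cO_\Pi(-1)^3$. Its degree $j_1$ satisfies $j_1\ge-1$, $j_2\ge2j_1$ and $j_1+j_2=-1$. Hence $j_2=0$, which gives the same contradiction.

If $J^2=0$, then $T$ has embedding dimension $4$ along $\Pi$, so $W$ is singular along $\Pi$. The curve sections of $W$ are then rational, and the normalization of $W_H$ is a quartic surface spanning $\PP^5$. The curve $C$ lifts to it. The lift lies in a hyperplane because $h^0(L_C)=5$, which is absurd for a curve of degree $9$.
\end{proof}

\begin{prop}\label{g6}
If $(d,g)=(10,6)$, then $S$ fails to be projectively normal exactly in rows 8--13.
\end{prop}
\begin{proof}
As $h^0(2L)=21$, the surface fails to be projectively normal if and only if it lies on a quadric. In rows 8, 9, 10 take, respectively,
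\[A=f,\qquad A=3\ell-\textstyle\sum_1^8E_i,\qquad A=2C_0+3f-\sum_1^{10}E_i.\]
By Riemann--Roch both $A$ and $L-A$ move in pencils, and these give a quadric of rank $\le4$ through $S$.

Conversely let $S$ lie on a quadric. We have $KL=0$, $w=24+K^2$ and $(K+L)^2=10+K^2>0$. By the Hodge index theorem $K^2\le0$. If $K^2=0$ then $K\equiv0$, which is row 13. Otherwise $S$ is rational. Lemma \ref{quad}a) then gives $K^2\in\{-4,-3\}$. In Lemma \ref{quad}b) we may assume $m\le LA'$. Then $K^2=m(9-m)-24+A^2$ and $0\le10A^2\le m^2\le25$. Altogether $K^2\in\{-6,-4,-3,-2\}$. Moreover $K^2=-6$ forces $m=3$, while $K^2=-2$ forces $\Phi=0$, $LA=LA'=5$ and $A^2=A'^2=2$.

The surface $(S_1,H_1)$ spans $\PP^5$, and has degree $10+K^2$ and sectional genus $6+K^2$. With $K_1=K_{S_1}$ we have $L=H_1-K_1-\sum E_i$, the sum running over the $K_1^2-K^2$ exceptional lines. We apply Theorem \ref{adj2} to $(S_1,H_1)$ when its genus is at least $2$.

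\emph{Case $K^2=-6$.} The curve $C$ has a pencil of degree $3$, so it is not a plane quintic. Hence $S_1$ is not the Veronese surface. It is a quartic scroll, and we get row 8.

\emph{Case $K^2=-4$.} Here $K_1+H_1=f$ defines a conic bundle, with $K_1^2=2$. This is row 11.

\emph{Case $K^2=-3$.} If $K_1+H_1$ is big, then either $(S_1,H_1)=(Bl_9\PP^2,4\ell-\sum E_i)$ or it is the exception of degree $7$. These give rows 12 and 9. Otherwise $K_1+H_1=2f$, $K_1^2=-1$ and $L=2(f-K_1)-E_1-E_2$. Since $h^0(f-K_1)\ge3$, the class $f-K_1-E_1-E_2$ is effective. It has degree $4$ and genus $2$, against Lemma \ref{quartic}.

\emph{Case $K^2=-2$.} The classes $K$ and $A-A'$ have square $-2$ and are orthogonal to $L$. Thus $|2KA|=|K(A-A')|\le2$, and parity gives $KA=KA'=0$. If $E$ were a $(-1)$-line, one of $A,A'$, say $A$, would have degree $0$ on it. Then $A-E$ would be effective of degree $4$ and genus $2$. Hence $S=S_1$. Now $K+H_1$ has square $2$ and presents $S$ as a blow-up of a smooth quadric. This is row 10.
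\end{proof}

\subsection{IRREGULAR SURFACES WITH $KL\le0$}

\begin{lemma}\label{irr}
Let $q>0$ and $KL\le0$. Then $S$ is a scroll, or an elliptic $\PP^1$-bundle with $e=-1$ and $L\equiv3C_0$, or a conic bundle with
\[(d,g,q)\in\{(9,4,1),(10,4,1),(10,5,1),(10,6,1),(10,6,2)\}.\]
\end{lemma}
\begin{proof}
If $S$ is not birationally ruled, then $K\equiv0$ and $h^0(L)=d/2<6$. So $S$ is ruled over a curve of genus $q$. Assume that $k=Lf\ge2$. Contract successively $(-1)$-curves of degrees $m_i$, with $0<m_i\le k/2$, to reach a polarized $\PP^1$-bundle $(S_0,L_0)$. Adjunction gives the first of the relations
\begin{equation}\label{ruled}
d+kKL=2k^2(q-1)+\sum m_i(k-m_i),\qquad L_0C_0=\frac{d+\sum m_i^2}{2k}-\frac{ke}2\ge3.
\end{equation}
The inequality holds because the strict transform of $C_0$ is irrational.

Let $KL<0$. Then $q=1$, and so $e\ge-1$. If $s\in V$ has integral divisor $D$, then $h^1(L_D)=0$, so $s:H^1(\cO_S)\to H^1(L)$ is onto. If $h^1(L)\ne0$, there would be a point of $\PP^N$ through which no hyperplane section is integral. This contradicts Bertini's theorem, since $S$ is not a cone. Hence $6\le h^0(L)=(d-KL)/2$, and $(d,KL)$ is $(9,-3)$, $(10,-4)$ or $(10,-2)$. For $k\ge3$ the first relation leaves
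\[(d,k;m_i)=(9,3;\emptyset),\quad(10,3;1,1),\quad(10,5;\emptyset).\]
The second relation excludes the last two, and gives $e=-1$ and $L\equiv3C_0$ in the first.

Let $KL=0$, so that $(d,g)=(10,6)$ and $q\le2$. Suppose $k\ge3$. Then $q=1$ and $K^2\ge-5$, so $M=L-K$ has $M^2\ge5$. As $\chi(L)=5$, there is a nonzero class in $H^1(L)^*=H^1(-M)$. The corresponding extension of $M$ by $\cO_S$ is Bogomolov unstable. As in Reider's method, this yields a divisor $D>0$ with $(M-D)D\le0$ and $(M-2D)L>0$. Then $(M-2D)^2\ge5$, so $(10-2LD)^2\ge50$ by the Hodge index theorem, and $D$ is a line. But a line has $(M-D)D=3$.
\end{proof}

The surface with $L\equiv3C_0$ is projectively normal by Homma \cite{Ho}. Scrolls are treated in Section \ref{scrolls}.

Let $\pi:X\to B$ be a conic bundle or quadric fibration over a curve of genus $q>0$. The bundle $E=\pi_*L$ is spanned of rank $n+1$, and $X\subset\PP(E)$ has an equation $s\in H^0(S^2E\otimes\beta^{-1})$ for some line bundle $\beta$. We have
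\begin{equation}\label{fib}
d=2\deg E-\deg\beta,\qquad K_X+(n-1)L=\pi^*(K_B+\det E-\beta).
\end{equation}
The discriminant lies in $|2\det E-(n+1)\beta|$. For a quotient $G$ of $E$ let $s_G$ be the restriction of $s$ to $\PP(G)$. Since $X$ contains no irrational curve of degree $\le2$, we obtain:

\begin{itemize}
\item[(I)] If $A$ is a quotient line bundle of degree $\le2$, then $s_A\ne0$. In particular $2A-\beta$ is effective.
\item[(II)] If $\deg A\le2$ and $\deg(2A-\beta)\le1$, then $A\oplus A$ is not a quotient of $E$.
\end{itemize}
Indeed in (II), $s_{A\oplus A}$ would be a fixed section times a binary quadratic form, and a root of this form contradicts (I).

\begin{prop}\label{cb10}
Among the conic bundles of degree $10$ in Lemma \ref{irr}, those with $q=2$ do not exist. The others are projectively normal if and only if $g\ne5$.
\end{prop}
\begin{proof}
If $q=2$, then $\deg E=7$, $\deg\beta=4$ and $h^1(E)\ge2$. The image of a nonzero map $E\to K_B$ is spanned, and it is not $\cO_B$ by (I). So every such map is onto, and $K_B\oplus K_B$ is a quotient of $E$. This contradicts (II).

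If $g=5$, then $N=5$ and $h^0(2L)\ge22$. This is row 6.

If $g=4$, then $\deg E=7$, $\deg\beta=4$ and $h^1(E)=0$. It suffices to prove $2$-normality. Each indecomposable summand $G$ of $E$ has degree greater than its rank. Suppose that $G$ has rank $2$. If $\deg G=3$, then $S^2G\otimes\beta^{-1}$ has no sections, so $\PP(G)\subset S$, which is absurd. If $\deg G=4$, then $G$ is a nonsplit self-extension of some $A$, and $\beta=2A$ by (I). The only section of $S^2G\otimes\beta^{-1}$ vanishes on $\PP(A)$, against (I).

Hence $E=E'\oplus\bigoplus A_i$, with $\mu^-(E')>2$ and at most two line bundles $A_i$ of degree $2$. By (I) and (II) these are distinct and $2A_i=\beta$. By Theorem \ref{curves}b) and the base point free pencil trick, the cokernel of $S^2V\to H^0(S^2E)$ is $\bigoplus H^0(2A_i)/S^2H^0(A_i)$. The hyperplanes $S^2H^0(A_i)\subset H^0(\beta)$ are distinct, so $sH^0(\beta)$ maps onto this cokernel. As $H^0(2L)=H^0(S^2E)/sH^0(\beta)$, the surface is $2$-normal.

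If $g=6$, then $\deg E=5$, $\deg\beta=0$ and $h^1(E)\ge1$. Since $E$ is spanned, $E=\cO_B\oplus E'$. By (I) and (II), $\beta=\cO_B$, $h^1(E')=0$, and $s$ is monic in the coordinate $z$ of the first summand. Thus $R=\bigoplus H^0(S^kE)$ surjects onto $\bigoplus H^0(kL)$. If $\mu^-(E')>2$, then $R$ is generated by $V$.

Otherwise $E'=A\oplus A'$, with degrees $2$ and $3$. Then $R$ is generated in degree $\le2$, and the image of $S^2V$ has codimension one in $R_2$. The curve $S\cap\PP(\cO_B\oplus A)$ is a plane quartic, so every quadric through $S$ contains its plane. Since $s_{\cO_B\oplus A}\ne0$, the section $s$ is not in the image of $S^2V$. Hence $V$ generates $R/(s)$.
\end{proof}

\begin{prop}\label{cb9}
A conic bundle with $(d,g,q)=(9,4,1)$ fails to be projectively normal if and only if $\det E\sim2\beta$, that is, exactly in row 2.
\end{prop}
\begin{proof}
Here $\deg E=6$, $\deg\beta=3$, $h^1(E)=0$ and $h^0(2L)=21$. The singular fibres add up to $\pi^*(2\det E-3\beta)$, while $K+L=\pi^*(\det E-\beta)$. So the two conditions agree. We must decide when $S$ lies on a quadric, that is, when a nonzero element of $S^2V$ maps to $bs\in H^0(S^2E)$ for some $b\in H^0(\beta)$.

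\emph{Case 1: $E$ is not semistable.} Then $E=G\oplus A$, with $G$ stable of rank $2$, and both summands have degree $3$. The nonzero map $s_G:G^*\to G\otimes\beta^{-1}$ joins stable bundles of equal slope. It is therefore an isomorphism, and $2\det G\sim2\beta$.

The curve $S\cap\PP(G)$ is a plane cubic. A quadric through $S$ thus has no component in $S^2H^0(G)$, which forces $b=0$. So the quadrics through $S$ form the kernel of $H^0(G)\otimes H^0(A)\to H^0(G\otimes A)$, which is $H^0(A-\det G)$. This is nonzero exactly when $\det E\sim2\det G\sim2\beta$.

\emph{Case 2: $E$ is semistable.} It has a filtration whose quotients are line bundles $A_1,A_2,A_3$ of degree $2$. By (II), every $A\in\operatorname{Pic}^2B$ satisfies
\[h^0(E\otimes A^{-1})=\dim\operatorname{Hom}(E,A)\le1.\]
The kernel of $V\otimes\cO_B\to E$ is filtered by the $A_i^{-1}$. Hence the kernel of $V\otimes V\to H^0(E\otimes E)$ has dimension $\le3$. Its skew part already has dimension $\ge15-12$. So $S^2V$ injects into $H^0(S^2E)$, with codimension $3$.

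Let $Z$ be the divisor $[A_1]+[A_2]+[A_3]$ on $\operatorname{Pic}^2B$, and let $\cA$ be a Poincar\'e bundle on $B\times Z$. The cohomology of $E^*\otimes A$ is computed locally on $\operatorname{Pic}^2B$ by a square matrix of corank $\le1$, whose determinant defines $Z$. So there is a map $E\otimes\cO_Z\to\cA$ that is nonzero on each closed fibre. Put $U=H^0(\cA)$, a free $\cO_Z$-module of rank $2$. We obtain a map
\[\rho:H^0(S^2E)\longrightarrow H^0(\cA^2)/S^2_{\cO_Z}U\cong\mathbb C^3\]
that kills $S^2V$. Let $Z'\subset B$ be the image of $Z$ under the isomorphism $A\mapsto\beta-A$. Its class is $3\beta-\det E$.

We claim that $\rho(bs)=0$ if and only if $b$ vanishes on $Z'$. By (I), the image $s_{\cA}\in H^0(\cA^2\otimes\beta^{-1})$ of $s$ is nonzero on closed fibres. Its divisor is therefore a section $p$ of $B\times Z\to Z$. Choose a basis $u,v$ of $U$ with $u$ vanishing on $p$. The divisor of $u$ is $p+p'$, where $p'$ is the graph of $Z\to Z'$. Since $v$ is a unit along $p$, an element of $S^2U$ vanishes on $p$ exactly when it lies in $uU$. So $bs_{\cA}\in S^2U$ if and only if $u$ divides $bs_{\cA}$, that is, if and only if $b$ vanishes on $p'$. This proves the claim.

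If $\det E\not\sim2\beta$, then $Z'\notin|\beta|$ and $\rho$ is injective on $sH^0(\beta)$. So no quadric contains $S$.

Now choose $\beta'$ of degree $3$ with $2\beta'\not\sim\det E$. The kernel of each map $S^2E\otimes\beta'^{-1}\to2A_i-\beta'$ is filtered by line bundles of degree one. Thus a general $s'\in H^0(S^2E\otimes\beta'^{-1})$ has all $s'_{A_i}\ne0$. The claim applied to $(\beta',s')$ shows that $\rho$ is onto, so $\ker\rho=S^2V$. If $\det E\sim2\beta$, take $b$ with divisor $Z'$. Then $bs\in S^2V$ is a quadric through $S$.
\end{proof}

\begin{rem}\label{correction}
In \cite[\S4.1]{BD} these surfaces are divided according to whether they are blow-ups of a $\PP^1$-bundle with $e=-1$ or with $e=0$. The former are said to be projectively normal, and the latter not. However, \eqref{ruled} always gives $e\in\{-1,0\}$, and contracting the other line of one singular fibre changes the parity of $e$. So each surface has both descriptions. Section \ref{examples} shows that both alternatives of Proposition \ref{cb9} occur.
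\end{rem}

\section{Results on scrolls}\label{scrolls}

\begin{prop}
A surface scroll in $\PP^N$, $N\ge5$, fails to be projectively normal exactly in row 5.
\end{prop}
\begin{proof}
Let $S=\PP(E)$ over a curve $B$ of genus $g$, and write $\omega=K_B$. Every quotient line bundle of $E$ is very ample, and $V\to E|_Z$ is onto for every effective divisor $Z$ of degree $2$. For $g\le2$ the first fact gives $\mu^-(E)>2g$, and Theorem \ref{curves}b) applies. By Proposition \ref{positive} we may assume $3\le g\le6$ and $2g-2\le d$. If $h^1(E)=0$, then $d=10$, $g=3$, $N=5$ and $h^0(2L)\ge24$. This is row 5.

Let $h^1(E)>0$. A nonzero section of $\omega\otimes E^*$ with zero divisor $D$ gives a very ample quotient $\omega-D$ of $E$. Note also that a nontrivial rank $2$ bundle with two independent sections has a nonzero section with a zero.

\emph{Case $g\ge4$.} Here $h^0(\omega\otimes E^*)\ge2g-6$. For a general effective $D_0$ of degree $g-4$, the bundle $\omega\otimes E^*(-D_0)$ has positive degree and two independent sections. We obtain a very ample quotient $A=\omega-D$ with $D>D_0$, so $\deg A\le g+1$. Castelnuovo's bound forces $g=6$ and $\deg A\in\{5,7\}$. If $\deg A=7$, then $D$ moves in a $g^1_3$, and it cannot contain two general points.

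So $B$ is a plane quintic. The kernel of $E\to A$ has degree $5$ and at least $3$ sections. Hence it is $A$, and all sections of the quotient lift. The extension class in $H^0(\omega)^*$ then kills $H^0(A)\cdot H^0(A)=H^0(\omega)$. Thus $E=A\oplus A$, and $S$ is projectively normal.

\emph{Case $g=3$.} Now $B$ is not hyperelliptic and $D=0$ always. So $h^1(E)=1$, and there is an extension
\[0\to M\to E\to\omega\to0,\qquad\deg M=d-4.\]
We claim that $M$ is spanned. Otherwise $d=9$ and $M=\omega+p$. The extension class in $H^0(\omega-p)^*$ kills a nonzero section. If $x$ is a zero of this section, then $h^1(E(-p-x))=2$, contradicting very ampleness.

In particular $h^1(M-\omega)\le1$. The space $H^0(S^kE)$ is filtered by the spaces $H^0(iM+j\omega)$ with $i+j=k$. Apply Theorem \ref{curves}c), with $A=\omega$ if $j>0$ and $A=M$ if $j=0$. It shows that $V\otimes H^0(S^{k-1}E)\to H^0(S^kE)$ is onto for $k\ge3$, and that $H^0(M)\otimes H^0(\omega)\to H^0(M+\omega)$ is onto. It remains to prove $2$-normality.

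Let $d=10$. By Noether's theorem it suffices to show that the image of $S^2V$ contains $H^0(2M)$. If $M$ is very ample, this follows from Theorem \ref{curves}a). Otherwise $M=\omega+Z$, with $Z$ effective of degree $2$. Pick $m\in H^0(M)$ that is a unit on $Z$. The image contains $m^2$ and $H^0(2M-Z)$, so one more section is needed.

Choose $v\in V$ such that $v|_Z$ lies in $M|_Z$ and is not a scalar multiple of $m|_Z$. Let a bar denote the image in $H^0(\omega)$. Then $m\bar v\in H^0(M+\omega-Z)=H^0(2\omega)$. By Noether's theorem $m\bar v=\sum m_i\bar v_i$, with $m_i\in H^0(M-Z)$ and $v_i\in V$. The section $mv-\sum m_iv_i$ lies in $H^0(2M)$, and it is not proportional to $m^2$ on $Z$, as required.

Let $d=9$. Then $N=5$ and $h^0(2L)=21$, so we must show that no quadric contains $S$. In Lemma \ref{quad} we have $w=13$. Part a) would give $a^2+b^2=35$ with $a+b=9$, which is impossible. In part b), one of the two pencils, say $A$, has degree $0$ on the ruling. Then $A^2=0$ and $m(8-m)=13$, which has no integer solution.
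\end{proof}

\section{Varieties of higher dimension}

\begin{prop}
If $n\ge3$ and $q>0$, then $X$ is projectively normal.
\end{prop}
\begin{proof}
Barth's theorem gives $N\ge2n$, so $h^0(L_S)\ge N+3-n\ge6$. If $KL>0$, then $h^0(L_S)=6$ by Proposition \ref{positive}. So $S$ is linearly normal and projectively normal, and Lemma \ref{hyp} applies.

Otherwise we use Lemma \ref{irr}. The surface with $L\equiv3C_0$ is minimal, has $K+L$ nef and big, and is ruled by cubics. It is excluded by Theorem \ref{adj3}.

Suppose that $X$ is a quadric fibration. Its base is elliptic by Proposition \ref{cb10}, and \eqref{fib} gives
\[(\deg E,\deg\beta)\in\{(6,3),(7,4),(6,2),(5,0)\}.\]
By (I) and (II), $h^1(E)=0$ in the first three cases and $h^1(E)\le1$ in the last. Since $h^0(E)\ge7$, only $(7,4)$ remains. The discriminant then has degree $14-4(n+1)<0$, which is impossible.

So $X=\PP(E)$ is a scroll over a curve. If $g=1$, very ampleness gives $h^1(E(-Z))=0$ for all $Z$ of degree $2$. Hence $\mu^-(E)>2$, and Theorem \ref{curves}b) applies.

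If $g\ge2$, then $h^0(\det E)\ge h^0(E)+n-2$ by \cite{IT}. This is at least $3n-1\ge8$, so $\det E$ is nonspecial and $h^0(\det E)=d+1-g\le9$. Thus $n=3$. For $g\ge3$ we get $N=6$. For $g=2$ there are no special very ample line bundles, so $h^1(E)=0$ and again $N=6$. But $(d-3)(d-4)=12g$ has no solution with $d=9,10$.
\end{proof}

\begin{prop}
If $n\ge3$ and $q=0$, then $X$ fails to be projectively normal exactly in row 15.
\end{prop}
\begin{proof}
In row 15, $h^1(\cI_X(2))=h^1(\cO_{\PP^1\times\PP^3}(-2,0))=1$. Conversely, let $X$ be not projectively normal. By Lemma \ref{hyp}, $S$ is a regular surface of the table.

By \cite{BSS}, a smooth threefold of degree $9$ or $10$ in $\PP^5$ is arithmetically Cohen--Macaulay or a scroll over a K3 surface with $(d,g)=(9,8)$. This excludes rows 1 and 4.

In rows 3 and 7, $X$ is a divisor of class $2\xi+bF$ in $\PP(E)$ over $\PP^1$. Here $E$ is spanned of rank $n+1$ and degree $N-n\le4$, and $b=d-2(N-n)\ge2$. A trivial quotient of $E$ would give a contracted section meeting $X$ in length at least $2$. So $E$ is ample. Thus $E=\cO(1)^4$, $d=10$ and $b=2$, which is row 15.

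For rows 8--14 we may assume $n=3$, so that $X\subset\PP^6$, and apply Theorem \ref{adj3}. In row 14 the canonical divisor consists of two $(-1)$-lines or of one $(-1)$-conic. In the second case $S=S_1$ is neither minimal nor ruled, which Theorem \ref{adj3} forbids. So there $K^2=-2$ and $S_1$ is a K3 surface.

In case i) we have $e(X)=2e(S_1)$ and $\chi(\cO_X)=\chi$. This is incompatible with \eqref{dp3}:
\[\begin{array}{l|ccccccc}
\text{row}&8&9&10&11&12&13&14\\ \hline
e(S_1)&4&11&14&10&12&12&24\\
e(X)/2\text{ by \eqref{dp3}}&3&15&19&11&15&27&15
\end{array}\]

In case ii) the first two exceptions have $g=10$ and $g=9$. In the third, $S$ is rational, so $g=6$. Write $X_1=\PP(G)$ over $\PP^1$ with $\xi=K_{X_1}+2L_1$. Then $2L_1=4\xi-(\deg G-2)F$. So $\deg G$ is even and $g=\deg G+3$ is odd, a contradiction.

Hence $K_{S_1}$ is nef, and we are in row 13 or 14. By the Lefschetz theorem $-K_{X_1}\equiv L_1$. So $X_1$ is Fano and $S_1$ is simply connected, which excludes row 13. In row 14, $X$ is the blow-up of $X_1$ at two points and $L_1^3=12$. Formula \eqref{dp3} gives $e(X)=-6$, so $e(X_1)=-10$.

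By the Iskovskikh--Mori--Mukai tables \cite{IP}, a Fano threefold of degree $12$ with Euler number $-10$ has Picard number one. By Mukai \cite{Mu}, it is a linear section of the spinor tenfold, whose smooth curve sections have no $g^1_4$. As $C$ is isomorphic to such a section, $\operatorname{Cliff}(C)=3$. Theorem \ref{curves}a) shows that $C$, and hence $X$, is projectively normal. This is a contradiction.
\end{proof}

\section{Examples}\label{examples}

To finish the proof of Theorem \ref{main} we show that each row occurs. Rows 1, 4 and 13 are known; see \cite{BD,PR,GLM}. Rows 3, 7 and 15 are realized by general divisors of class $2\xi+bF$ on smooth rational normal scrolls.

\emph{Rows 2 and 6.} Let $E=A_1\oplus A_2\oplus A_3$, with $A_i$ general of degree $2$ on an elliptic curve. The map $\PP(E)\to\PP^5$ embeds every length two subscheme, except those lying in some $\PP(A_i)$ over a divisor of $|A_i|$. Let $\beta$ have degree $3$, or have degree $2$ and differ from the $A_i$. A general $S\in|2\xi-\pi^*\beta|$ meets $\PP(A_i)$ in a divisor of $|2A_i-\beta|$, so it contains no such subscheme.

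If $\deg\beta=2$ the system is free. If $\deg\beta=3$ its only base points are the three transversal intersections with the $\PP(A_i)$. Hence $S$ is smooth and embedded. In degree $3$ the bundle $\beta$ is arbitrary, so $\det E\sim2\beta$ may hold or fail.

\emph{Row 5.} A general bundle $E$ of rank $2$ and degree $10$ on a curve $B$ of genus $3$ has no quotient line bundle of degree $<6$, and finitely many of degree $6$. After a general twist none of these is $K_B+Z$ with $Z$ effective. Then $h^1(E(-Z))=0$ for all effective $Z$ of degree $2$, so $E$ is very ample.

\emph{Rows 8--12.} We use a variant of Alexander's lemma \cite[0.15]{PR}.

\begin{lemma}\label{alex}
Let $L=A+A'$ with $h^1(A)=0$. Suppose that $L$ is very ample on every member of a pencil in $|A'|$. Then $L$ is spanned, and $|L|$ embeds every length two subscheme $Z$ not contained in the base scheme of $|A|$.
\end{lemma}
\begin{proof}
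The system $|L|$ restricts to a complete system on each member. So it is free and embeds each member. If no member contains $Z$, the pencil maps isomorphically onto $H^0(A'|_Z)$. The image of $H^0(L)$ in $\cO_Z$ then contains a nonzero ideal and a unit, so it is everything.
\end{proof}

Take a very ample class $H$ on a surface $\Sigma$, and a general pencil in $|H|$. Let $S$ be the blow-up of $r$ of its base points, and let $P$ be the class of the strict transform of the pencil. The blown-up points of $\PP^2$ below are general.
\[\begin{array}{c|c|c|c|c}
\text{row}&\Sigma&H&r&L-P\\ \hline
8&\FF_0&3C_0+3f&14&f\\
9&Bl_8\PP^2&6\ell-2\sum_1^7E_i-E_8&4&-K_\Sigma\\
10&\FF_0&2C_0+3f&10&3C_0+2f-\sum_1^{10}E_i\\
11&Bl_7\PP^2&6\ell-3E_1-2\sum_2^6E_i-E_7&6&\ell-E_7\\
12&Bl_7\PP^2&4\ell-2E_1-\sum_2^7E_i&5&3\ell-\sum_2^9E_i
\end{array}\]
The last two pairs $(\Sigma,H)$ are two markings of the sextic of sectional genus $2$ in $\PP^5$. No $(\Sigma,H)$ is a scroll or a Veronese surface, so all members of the pencil are integral. Any $h^0(H)-2$ of the base points are general points of $\Sigma$.

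In rows 9--12 take $A'=P$ and $A=L-P$, so that $h^1(A)=0$. In rows 10--12 the members of the pencil have degree $5$ and genus $2$, so $L$ is very ample on them. In row 9 a member $D$ has degree $6$ and genus $3$, and it suffices to check that $L_D-K_D=(A-K)_D$ is not effective. This follows from $h^0(A-K)=0$ and $h^1(A-K-D)=h^1(-E_8)=0$.

In rows 9, 11 and 12 the base scheme of $|A|$ has length $\le1$, so $L$ is very ample. In row 10 the base scheme lies on a member of $|A|$, and by symmetry that member is embedded.

In row 8 take $A=P$ and $A'=f$. It remains to separate two of the four base points $x,y,z,u$ of $|P|$. On a smooth member $D$ the system $|L|$ cuts the complete series $|f_D+x+y+z+u|$, and $K_D=(C_0+f)_D$. It separates $x$ and $y$ because $z$ and $u$ do not lie on a common ruling.

\emph{Row 14.} Let $p=(0,0,0)$ and $p'=(\infty,\infty,\infty)$ in $(\PP^1)^3$. The monomials $x,yz,y,xz,z,xy$ map the blow-up at $p,p'$ onto
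\[W=\{x_0x_1=x_2x_3=x_4x_5\}\subset\PP^5.\]
This map is a small resolution of the six nodes of $W$. It contracts the strict transforms of the six lines through $p$ or $p'$. The strict transform of a general K3 surface of type $(2,2,2)$ through $p,p'$ meets each of these curves transversally in one point. So it is embedded in $W$, with $d=10$ and $g=7$. This completes the proof of Theorem \ref{main}.

\section{An adjunction theoretic problem}\label{adjproblem}

Andreatta, and Ein and Lazarsfeld, asked for which very ample $\cL$ the system $|K_X+(n-1)\cL|$ gives an embedding that is not projectively normal. As reported in \cite{BD}, Andreatta and Ballico found examples of degree $10$, and none of degree $\le8$ was found in \cite{ABB}. In degree $9$ the elliptic conic bundles were left undecided \cite[\S6]{BD}.

\begin{cor}
Let $X$ be smooth of dimension $n\ge2$. If $\cL$ and $L=K_X+(n-1)\cL$ are very ample and $L^n=9$, then $(X,L)$ is projectively normal.
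\end{cor}
\begin{proof}
Otherwise $X$ is a surface in rows 1--3, and $\cL=L-K$.

Rows 1 and 3 are excluded numerically, as in \cite{BD}. In row 1, $(g,\chi)$ is $(6,1)$, $(7,1)$, $(7,2)$ or $(8,3)$, and $K^2=6\chi-5g+23$. In row 3, $K^2=-7$. So either $\cL^2\le0$, or the degree and sectional genus of $\cL$ are $(6,5)$, $(3,4)$ or $(4,6)$. No smooth curve has these invariants.

In row 2 we have $\cL\equiv2L-3f$. In both cases of the proof of Proposition \ref{cb9}, $E$ contains an invertible subsheaf of degree $2$. Hence there is an effective divisor $D\equiv L-2f$. It satisfies $\cL D=4$ and $p_a(D)=2$. By Lemma \ref{quartic}, $\cL$ is not very ample.
\end{proof}

\begin{thebibliography}{GLM}
\bibitem[AB]{AB} A. Alzati, G. M. Besana, \emph{On the $k$-regularity of some projective manifolds}, Collect. Math. 49 (1998); alg-geom/9710033.
\bibitem[ABB]{ABB} A. Alzati, M. Bertolini, G. M. Besana, \emph{Projective normality of varieties of small degree}, Comm. Algebra 25 (1997).
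\bibitem[AS]{AS} E. Arrondo, I. Sols, \emph{On congruences of lines in the projective space}, M\'em. Soc. Math. France 50 (1992).
\bibitem[BD]{BD} G. M. Besana, S. Di Rocco, \emph{On the projective normality of smooth surfaces of degree nine}, alg-geom/9710009 (all references are to this version).
\bibitem[BS]{BS} M. Beltrametti, A. J. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.
\bibitem[BSS]{BSS} M. Beltrametti, M. Schneider, A. J. Sommese, \emph{Threefolds of degree 9 and 10 in $\PP^5$}, Math. Ann. 288 (1990).
\bibitem[Bu]{Bu} D. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994).
\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984).
\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986).
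\bibitem[GLM]{GLM} L. Giraldo, A. F. Lopez, R. Mu\~noz, \emph{On the projective normality of Enriques surfaces}, Math. Ann. 324 (2002).
\bibitem[Gr]{Gr} M. Gross, \emph{Surfaces of degree 10 in the Grassmannian of lines in 3-space}, J. Reine Angew. Math. 436 (1993).
\bibitem[Ha]{Ha} R. Hartshorne, \emph{The genus of space curves}, Ann. Univ. Ferrara 40 (1994).
\bibitem[Ho]{Ho} Y. Homma, \emph{Projective normality and the defining equations of an elliptic ruled surface with negative invariant}, Natur. Sci. Rep. Ochanomizu Univ. 33 (1982).
\bibitem[IP]{IP} V. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem[IT]{IT} P. Ionescu, M. Toma, \emph{On very ample vector bundles on curves}, Internat. J. Math. 8 (1997).
\bibitem[Mu]{Mu} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989); \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995).
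\bibitem[PR]{PR} S. Popescu, K. Ranestad, \emph{Surfaces of degree 10 in the projective fourspace via linear systems and linkage}, J. Algebraic Geom. 5 (1996); alg-geom/9311006.
\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974).
\bibitem[SV]{SV} A. J. Sommese, A. Van de Ven, \emph{On the adjunction mapping}, Math. Ann. 278 (1987).
\end{thebibliography}
\end{document}
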